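\documentclass{amsart}

\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newtheorem{introthm}{Theorem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\mal{\! \cdot \!}
\def\KK{{\mathbb K}}
\def\TT{{\mathbb T}}
\def\PP{{\mathbb P}}
\def\QQ{{\mathbb Q}}
\def\OO{{\mathcal O}}
\def\Spec{{\rm Spec}}
\def\GL{{\rm GL}}

\title[Hausen's embedding theorems]%
{A short proof of \\ Hausen's toric embedding theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass{14E25, 14C20, 14L30, 14M25}

\begin{document}

\begin{abstract}
We give a short proof of Hausen's theorems on closed embeddings into
smooth toric varieties and prevarieties, including their equivariant
and $k$-divisorial forms. A matrix of linear systems embeds the given
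variety into an explicit toric prevariety, in such a way that each
member of a prescribed affine cover lands in an invariant
quasiprojective open set. A union of intersections of these sets is
then a separated ambient space. Neither affine closures nor maximal
open $A_k$-subsets are needed to construct it.
\end{abstract}

\maketitle

\section*{Introduction}

Toric varieties can take the place of projective space for many
varieties that are not quasiprojective. W\l odarczyk~\cite{Wl} showed
that the normal closed subvarieties of toric varieties are exactly the
normal varieties in which each pair of points lies in an affine open
set. Hausen~\cite{Ha} determined when the ambient space can be taken
smooth, and he made the embedding equivariant, extending Sumihiro's
theorem~\cite{Su} on quasiprojective $G$-varieties. The aim of this
article is a simpler proof of Hausen's results in their full
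generality.

For a global section $f$ of a line bundle on $X$, write $X_f$ for the
set where $f$ does not vanish. One calls $X$ {\it $k$-divisorial} if
any $k$ points of $X$ lie in an affine open set of the form $X_f$. For
irreducible $X$, the nonempty sets $X_f$ are the complements of the
supports of effective Cartier divisors. The case $k=1$ gives the {\it
divisorial} varieties of Borelli~\cite{Bo}.

The first theorem is~\cite[Theorem~3.2]{Ha}. It involves prevarieties
of {\it affine intersection}, that is, with affine diagonal, and {\it
affine conoids}, the analogues of affine cones for tori of arbitrary
rank (see Definition~\ref{conoid}). Varieties may be reducible.

\begin{introthm}[Hausen]\label{thm1}
The following three properties of a variety $X$ are equivalent:
\begin{enumerate}
\item $X$ is divisorial.
\item $X$ has an affine conoid.
\item $X$ is isomorphic to a closed subvariety of a smooth toric
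  prevariety of affine intersection.
\end{enumerate}
\end{introthm}

The second theorem, see~\cite[Theorem~5.3 and Corollary~5.4]{Ha},
concerns separated ambient spaces.

\begin{introthm}[Hausen]\label{thm2}
Up to isomorphism, the closed subvarieties of smooth toric varieties
are exactly the $2$-divisorial varieties. For each $k \ge 2$, the
closed subvarieties of smooth $k$-divisorial toric varieties are
exactly the $k$-divisorial varieties.
\end{introthm}

The third theorem, see~\cite[Theorems~3.4 and~5.6]{Ha}, is the
equivariant version. Linear actions are defined in
Section~\ref{ambient}.

\begin{introthm}[Hausen]\label{thm3}
Let a connected linear algebraic group $G$ act on a normal
$k$-divisorial variety $X$, where $k \ge 1$. Then $X$ has an
equivariant closed embedding into a smooth $k$-divisorial toric
prevariety of affine intersection on which $G$ acts linearly. For $k
\ge 2$, this prevariety is separated.
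\end{introthm}

The proof in~\cite{Ha} has two stages. First, a group of line bundles
gives a sheaf of graded algebras, whose spectrum is enlarged to an
equivariant affine closure. This closure is embedded into a
representation, and one passes to a torus quotient. The second stage
makes the quotient separated. It extends affine neighbourhoods from
$X$ to the ambient space, deletes torus orbits, and then enlarges the
result to a maximal open $A_k$-subset, that is, a maximal open set in
which any $k$ points have a common affine neighbourhood. Both the
$A_k$-property and the $G$-invariance rest on a finiteness theorem for
these maximal sets, which extends work of
\'Swi\k{e}cicka~\cite{Sw} and occupies~\cite[Section~4]{Ha}.

Brenner and Schr\"oer~\cite{BS} later embedded divisorial schemes into
multihomogeneous spectra, and Zanchetta~\cite{Za} obtained closed
embeddings into smooth open subschemes of such spectra. These results
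extend the embedding statement of Theorem~\ref{thm1}; they assert
neither equivariance nor separatedness. We know of no earlier proof of
Theorems~\ref{thm2} and~\ref{thm3} in full other than that
of~\cite{Ha}.

Our proof starts from an affine cover of $X$ by sets $X_i = X_{f_i}$
and writes down an ambient space $Z$ that remembers this cover. It is
glued from affine spaces, and each $X_i$ lies in an open set $Z_i
\subset Z$ that is invariant under both $G$ and the big torus, and in
which every finite set has an affine neighbourhood. The whole second
stage is then replaced by the formula
$$ Z' \; := \; \bigcup_{x \in X} \ \bigcap_{i:\; x \in X_i} Z_i . $$
Indeed, $Z'$ is open and invariant, it contains $X$, and if any $k$
points of $X$ lie in a common $X_i$, then any $k$ points of $Z'$ lie
in a common $Z_i$. The affine conoid is no longer an ingredient; it is
read off from the embedding at the end.

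Several ideas are borrowed. Extending generators from affine charts is
the classical way to embed by an ample line bundle. It was carried over
to ample families in~\cite[Theorem~4.4]{BS}, and the degrees that we
use occur in the proof of~\cite[Proposition~1.1]{BS}. Spanning linear
systems by translates goes back to Sumihiro~\cite{Su}, and the
presentation of toric varieties as torus quotients is that of
Cox~\cite{Co}. Open sets defined by the weights that occur in a vector
are familiar from the theory of such quotients,
see~\cite[Section~3.1]{ADHL}. The choice of the cover $(X_i)$ is as
in~\cite{Ha}. What we believe to be new is the use of the invariant
sets $Z_i$ together with the formula for $Z'$. No result of~\cite{Ha},
\cite{Wl}, \cite{BS} or~\cite{Za} is used. The only input beyond
textbook facts is Sumihiro's theorem on linearizing line bundles,
which is needed for Theorem~\ref{thm3} only, as it is in~\cite{Ha}.

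Section~\ref{ambient} describes $Z$, and Section~\ref{embedding} embeds
$X$ into it. In Section~\ref{shrinking} we pass to $Z'$ and obtain all
the embedding statements. Section~\ref{converse} supplies the converse
implications and treats affine conoids.

\section{A toric prevariety of matrices}\label{ambient}

In this section we construct the ambient spaces. The construction
follows that of projective space, and its properties are collected in
Lemma~\ref{quotient}.

The ground field $\KK$ is algebraically closed, of any characteristic.
A prevariety is a nonempty reduced scheme of finite type over $\KK$, a
variety is a separated prevariety, and points are closed points. Group
actions are regular, and $G$ always denotes a linear algebraic group.
An action is {\it free} if all orbit maps are locally closed
embeddings. A {\it geometric quotient} by a torus $H$ is a surjective
affine morphism $q \colon Y \to Y/H$ of prevarieties whose fibres are
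the orbits and which satisfies $\OO_{Y/H} = (q_*\OO_Y)^H$. A {\it toric
prevariety} is a normal irreducible prevariety on which a torus, its
{\it big torus}, acts with a dense free orbit. We set $\TT^n :=
(\KK^*)^n$. The following notion is taken from~\cite[Section~1]{Ha}.

\begin{definition}
Let a toric prevariety $Z = U/H$ be the geometric quotient of a
$\TT^n$-invariant open set $U \subset \KK^n$ by a subtorus $H \subset
\TT^n$ acting freely. A $G$-action on $Z$ is {\it linear} if it comes
from a representation of $G$ on $\KK^n$ that commutes with $H$ and
preserves $U$.
\end{definition}

\begin{remark}\label{separated}
If any two points of a prevariety $Y$ lie in an affine open set $W$,
then $Y$ is separated: the sets $W \times W$ cover $Y \times Y$, and
the diagonal is closed in each of them.
\end{remark}

Fix integers $r, m \ge 1$ and nonzero finite-dimensional rational
$G$-modules $V_{ij}$, where $1 \le i \le r$ and $0 \le j \le r$. We
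think of the elements of $V := \bigoplus V_{ij}$ as matrices $v =
(v_{ij})$ with vector entries. Let the torus $H := (\KK^*)^r$ act on
$V_{ij}$ through the character $\chi_{ij}$, where
$$ \chi_{i0}(t) := t_i^m, \qquad \chi_{ii}(t) := t_i, \qquad
\chi_{ij}(t) := t_i^m t_j \quad \text{for } j \ne 0,i. $$
For every row $i$, the map $(\chi_{i1}, \ldots, \chi_{ir}) \colon H \to
(\KK^*)^r$ is an isomorphism. Any choice of bases of the $V_{ij}$ thus
identifies $V$ with some $\KK^n$ and $H$ with a subtorus of $\TT^n$.
Put
$$ U_i := \{ v \in V; \; v_{i1} \ne 0, \ldots, v_{ir} \ne 0 \},
\qquad U := U_1 \cup \ldots \cup U_r. $$

\begin{lemma}\label{quotient}
There is a geometric quotient $p \colon U \to Z := U/H$, and it is a
Zariski locally trivial $H$-bundle. Moreover:
\begin{enumerate}
\item $Z$ is a smooth toric prevariety of affine intersection with a
  linear $G$-action.
\item The open sets $Z_i := p(U_i)$ are invariant under $G$ and under
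  the big torus.
\item Every finite subset of $Z_i$ has an affine open neighbourhood in
  $Z_i$. In particular, $Z_i$ is separated.
\end{enumerate}
\end{lemma}

\begin{proof}
For a row $i$ and a tuple $s = (s_1, \ldots, s_r)$ of nonzero linear
forms $s_j \in V_{ij}^*$, set
$$ U(s) := \{ v \in V; \; s_j(v_{ij}) \ne 0 \text{ for all } j \},
\quad
A(s) := \{ v \in V; \; s_j(v_{ij}) = 1 \text{ for all } j \}. $$
Then $A(s)$ is an affine space, and the action map $H \times A(s) \to
U(s)$ is an isomorphism. Its inverse is $v \mapsto (t, t^{-1} \mal v)$,
where $t$ is determined by $\chi_{ij}(t) = s_j(v_{ij})$ for $j = 1,
\ldots, r$. If $s'$ is a second tuple, for any row, then $A(s) \cap
U(s')$ and $A(s') \cap U(s)$ are both the quotient of $U(s) \cap U(s')$
by $H$. Gluing the $A(s)$ along these canonical identifications gives
$Z$ and the locally trivial bundle $p$. Finitely many $U(s)$ cover $U$,
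so $Z$ is a smooth irreducible prevariety. Its diagonal is affine,
because each $A(s) \cap U(s')$ is a principal open subset of $A(s)$.

The group $\prod \GL(V_{ij})$ commutes with $H$ and preserves each
$U_i$. Since $p$ has local sections, the induced action on $Z$ is
regular. Both $G$ and $\TT^n$ act through this group, and $p(\TT^n)$ is
a dense free orbit of $\TT^n/H$. This proves (1) and (2).

As $\KK$ is infinite, finitely many nonzero vectors of $V_{ij}$ can be
avoided by a hyperplane. Hence every finite subset of $U_i$ lies in
some $U(s) \subset U_i$. Together with Remark~\ref{separated}, this
gives (3).
\end{proof}

Geometrically, $Z_i$ is the total space of a sum of line bundles over
$\PP(V_{i1}) \times \ldots \times \PP(V_{ir})$, and so it is
quasiprojective. We shall only need property (3).

\section{Embedding by linear systems}\label{embedding}

Here we choose the modules $V_{ij}$ to fit a given affine cover. We use
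two standard facts on line bundles over a variety $X$, not necessarily
complete.

\begin{itemize}
\item[(F1)] Let $L, M$ be line bundles, $f \in \Gamma(X,L)$ and $a \in
  \Gamma(X_f,M)$. For all large $m$, the section $f^m a$ extends to a
  global section of $L^m \otimes M$; see~\cite[Lemma~II.5.14]{Hs}.
\item[(F2)] If $G$ acts on $X$ and $L$ is $G$-linearized, then the
  translates of finitely many global sections of $L$ span a
  finite-dimensional rational $G$-module; see~\cite[Chapter~1, \S\S 1
  and~3]{MFK}.
\end{itemize}

\begin{proposition}\label{embed}
Let $X$ be a $G$-variety, and let $f_1, \ldots, f_r$ be global sections
of $G$-linearized line bundles $L_1, \ldots, L_r$ such that the sets
$X_i := X_{f_i}$ are nonempty, affine and cover $X$. Then, for suitable
$m$ and $V_{ij}$, there is an equivariant closed embedding $\varphi
\colon X \to Z$ with $\varphi(X_i) \subset Z_i$ for all $i$.
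\end{proposition}

\begin{proof}
For each $i$, choose finitely many generators of the $\KK$-algebra
$\OO(X_i)$, among them $1$, and finitely many generators of each
$\OO(X_i)$-module $\Gamma(X_i, L_j)$, $j \ne i$. By (F1), there is one
$m \ge 1$ such that, for all $i$, their products with $f_i^m$ extend to
global sections of $L_i^m$ and $L_i^m \otimes L_j$ respectively. The
translates of these extensions, and those of $f_i$, span nonzero
$G$-modules
$$ E_{i0} \subset \Gamma(X, L_i^m), \qquad
E_{ij} \subset \Gamma(X, L_i^m \otimes L_j) \quad (j \ne 0,i), \qquad
E_{ii} \subset \Gamma(X, L_i), $$
which have finite dimension by (F2). By construction:
\begin{itemize}
\item[(a)] For $1 \le j \le r$, the sections in $E_{ij}$ have no common
  zero on $X_i$.
\item[(b)] The functions $a/f_i^m$ with $a \in E_{i0}$ generate the
  algebra $\OO(X_i)$.
\item[(c)] The translates $g \mal f_i$ with $g \in G$ span $E_{ii}$.
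\end{itemize}
Take $V_{ij} := E_{ij}^*$. Each $a \in E_{ij}$ is then a linear form
$\widetilde{a}$ on $V$ of weight $\chi_{ij}$.

We define $\varphi$ locally. Over an open set where $L_1, \ldots, L_r$
have been trivialized, all our sections become functions, and evaluation
gives a morphism $\Phi$ to $V$ with $\widetilde{a}(\Phi(x)) = a(x)$.
By~(a), it sends points of $X_i$ to $U_i$. A change of trivializations
multiplies the sections of $L_j$ by a unit $t_j$, and hence replaces
$\Phi(x)$ with $t(x) \mal \Phi(x)$, where $t = (t_1, \ldots, t_r)$.
So the maps $p \circ \Phi$ glue to a morphism $\varphi \colon X \to Z$
with $\varphi(X_i) \subset Z_i$. If we transport bases of the fibres of
the $L_j$ from $x$ to $g \mal x$ by means of $g \in G$, then $a(g \mal
x) = (g^{-1} \mal a)(x)$ holds in these bases. This says $\Phi(g \mal
x) = g \mal \Phi(x)$. Thus $\varphi$ is equivariant.

To see that $\varphi$ is a closed embedding, consider the open sets
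$$ W_i \; := \; p(\{ v \in U_i; \; \widetilde{f_i}(v) \ne 0 \})
\; \subset \; Z_i. $$
Every $v \in U_i$ has $v_{ii} \ne 0$, so by (c) some translate of
$\widetilde{f_i}$ does not vanish at $v$. Hence the sets $g \mal W_i$
cover $Z$. By equivariance, it suffices to show that $\varphi$ is a
closed embedding over each $W_i$.

We have $\varphi^{-1}(W_i) = X_i$. As $a$ runs through a basis of
$E_{i0}$, the $H$-invariant functions $\widetilde{a}/\widetilde{f_i}{}^m$
define a morphism $\psi \colon W_i \to \KK^N$. The composition $\psi
\circ \varphi \colon X_i \to \KK^N$ has components $a/f_i^m$, so it is a
closed embedding by~(b). Since $W_i \subset Z_i$ is separated, $\varphi
\colon X_i \to W_i$ is a closed embedding too: it is the graph $X_i \to
X_i \times_{\KK^N} W_i$ followed by a base change of $\psi \circ
\varphi$.
\end{proof}

\section{Shrinking the ambient space}\label{shrinking}

The prevariety $Z$ need not be separated. We now cut it down, and obtain
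the embedding statements of all three theorems at once. To pass from
affine neighbourhoods to divisors we use a well-known fact,
compare~\cite{Bo} and~\cite[Proposition~1.3]{BS}. A normal prevariety is
{\it $\QQ$-factorial} if each Weil divisor has a Cartier multiple; smooth
prevarieties have this property.

\begin{lemma}\label{purity}
Let $Y$ be an irreducible $\QQ$-factorial prevariety of affine
intersection. Then every nonempty affine open set $W \subset Y$ is of
the form $Y_f$.
\end{lemma}

\begin{proof}
Suppose that $Y \setminus W$ has a component $C$ of codimension at least
two. Take an affine open set $W'$ that meets $C$ but no other component.
Then $W' \setminus C = W' \cap W$ is affine and, by normality, has the
same regular functions as $W'$. So it equals $W'$, which is absurd.
Hence $Y \setminus W$ is the support of an effective Weil divisor,
possibly zero. Let $f$ be the canonical section of a positive Cartier
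multiple.
\end{proof}

We also need Sumihiro's linearization theorem,
see~\cite[Theorem~1.6]{Su2} or~\cite[Theorem~2.14]{Br}:

\begin{itemize}
\item[(F3)] If $G$ is connected, then every line bundle on a normal
  $G$-variety has a $G$-linearizable positive power.
\end{itemize}

\begin{theorem}\label{main}
Let $X$ be a $k$-divisorial $G$-variety, $k \ge 1$. Assume that $G$ is
trivial, or that $G$ is connected and $X$ is normal. Then there is an
equivariant closed embedding of $X$ into a smooth $k$-divisorial toric
prevariety $Z'$ of affine intersection with a linear $G$-action. If $k
\ge 2$, then $Z'$ is separated.
\end{theorem}

\begin{proof}
The open sets $(X_f)^k$ with $X_f$ affine and nonempty cover $X^k$, and
finitely many of them suffice. So there are sections $f_1, \ldots, f_r$
of line bundles $L_1, \ldots, L_r$ such that the $X_i := X_{f_i}$ are
affine and nonempty, and any $k$ points of $X$ lie in a common $X_i$.
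Replacing $L_i$ and $f_i$ with a power does not change $X_i$. Hence we
may assume that each $L_i$ is $G$-linearized, by (F3) or because $G$ is
trivial. Let $\varphi \colon X \to Z$ be the embedding of
Proposition~\ref{embed}, and set
$$ Z(x) := \bigcap_{i:\; x \in X_i} Z_i, \qquad
Z' := \bigcup_{x \in X} Z(x). $$
Each $Z(x)$ is open, contains $\varphi(x)$, and is invariant under $G$
and the big torus. So $Z'$ is a smooth toric prevariety of affine
intersection with a linear $G$-action, and $\varphi \colon X \to Z'$ is
an equivariant closed embedding.

Let $z_1, \ldots, z_k \in Z'$, say $z_l \in Z(x_l)$. Choose $i$ with
$x_1, \ldots, x_k \in X_i$. Then all $z_l$ lie in $Z_i$, and therefore,
by Lemma~\ref{quotient}, in an affine open set $W \subset Z$. Take $h
\in \OO(W)$ that vanishes on $W \setminus Z'$ and equals $1$ at the
$z_l$. Then $W_h$ is an affine neighbourhood of $z_1, \ldots, z_k$ in
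$Z'$. By Lemma~\ref{purity}, $Z'$ is $k$-divisorial, and by
Remark~\ref{separated} it is separated if $k \ge 2$.
\end{proof}

This proves Theorem~\ref{thm3}. For trivial $G$, it gives the embeddings
claimed in Theorems~\ref{thm1} and~\ref{thm2}.

\begin{remark}
Connectedness and normality entered only through (F3). So the conclusion
of Theorem~\ref{main} holds for every linear algebraic group $G$ and
every $G$-variety in which any $k$ points lie in an affine set $X_f$
with $f$ a section of a $G$-linearized line bundle.
\end{remark}

\section{The converses and affine conoids}\label{converse}

It remains to show that the conditions in Theorems~\ref{thm1}
and~\ref{thm2} are necessary, and to relate them to affine conoids. The
arguments are standard, and we include them for completeness. We begin
with the easy half of W\l odarczyk's theorem~\cite{Wl}.

\begin{lemma}\label{toricA2}
Any two points $y, y'$ of a toric variety $Y$ lie in an affine open set.
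\end{lemma}

\begin{proof}
Take cones $\sigma, \tau$ of the fan of $Y$ whose affine charts satisfy
$y \in Y_\sigma$ and $y' \in Y_\tau$. By the separation lemma for cones,
see~\cite[Section~1.2]{Fu}, there is a character $h$ of the big torus
with
$$ h \in \OO(Y_\sigma), \qquad h^{-1} \in \OO(Y_\tau), \qquad
(Y_\sigma)_h = Y_\sigma \cap Y_\tau = (Y_\tau)_{h^{-1}}. $$
Thus $h$ defines a morphism $Y_\sigma \cup Y_\tau \to \PP^1$ under which
the two standard charts have preimages $Y_\sigma$ and $Y_\tau$. This
morphism is therefore affine. For $c \in \PP^1$ different from $h(y)$
and $h(y')$, the preimage of $\PP^1 \setminus \{c\}$ is the required
set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Theorem~\ref{main} provides the embeddings. Conversely,
$k$-divisoriality passes to closed subvarieties by restricting sections,
and a smooth toric variety is $2$-divisorial by Lemmas~\ref{toricA2}
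and~\ref{purity}.
\end{proof}

Next we recall the notion of~\cite[Definition~1.1]{Ha}.

\begin{definition}\label{conoid}
Let a torus $H$ act on an affine variety $\overline{X}$, and let it act
freely on a dense invariant open subset $\widehat{X}$. If there is a
geometric quotient $q \colon \widehat{X} \to X$, then $\overline{X}$,
with these data, is an {\it affine conoid} over $X$.
\end{definition}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Theorem~\ref{main} gives (1)$\Rightarrow$(3). Lemma~\ref{purity} and
restriction of sections give (3)$\Rightarrow$(1).

For (1)$\Rightarrow$(2), embed $X$ into $Z$ by Proposition~\ref{embed},
with $G$ trivial. The set $\widehat{X} := p^{-1}(X)$ is a locally
trivial $H$-bundle over $X$. It is closed in $U$, hence open in its
closure $\overline{X} \subset V$. So $\overline{X}$ is an affine conoid
over $X$.

For (2)$\Rightarrow$(1), take an affine conoid and a point $x \in X$.
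For a character $\chi$ of $H$, let $\mathcal{L}_\chi \subset q_*
\OO_{\widehat{X}}$ be the sheaf of functions of weight $\chi$. We check
that it is invertible near $x$. Let $W$ be an affine neighbourhood of
$x$. The orbit $q^{-1}(x) \cong H$ is closed in the affine variety
$q^{-1}(W)$. Extend the functions $\chi$ and $\chi^{-1}$ from this orbit
to $q^{-1}(W)$, and let $e$ and $e'$ be the components of the extensions
of weights $\chi$ and $\chi^{-1}$ respectively. Then $ee' \in \OO(W)$
has value $1$ at $x$. Over $W_{ee'}$, the function $e$ is a unit, and so
it generates $\mathcal{L}_\chi$ freely. As $x$ was arbitrary, each
$\mathcal{L}_\chi$ is a line bundle.

The ideal of $\overline{X} \setminus \widehat{X}$ in $\OO(\overline{X})$
is spanned by weight vectors. One of them, say $f$ of weight $\chi$, does
not vanish on $q^{-1}(x)$. View $f$ as a section of $\mathcal{L}_\chi$.
Then $x \in X_f$ and $q^{-1}(X_f) = \overline{X}_f$. So $X_f$ is the
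geometric quotient of an affine variety by a torus. Thus it equals
$\Spec(\OO(\overline{X}_f)^H)$ and is affine.
\end{proof}

We close by noting that the supplements on torus actions in~\cite{Ha}
follow from the same construction.

\begin{remark}
If $G$ is a torus, choose bases of the $E_{ij}$ consisting of
$G$-eigenvectors, and use the dual bases of the $V_{ij}$. Then $G$ acts
on $Z'$ through a homomorphism to the big torus. In particular, let $X$
be a $\QQ$-factorial toric variety with big torus $G$. It is
$2$-divisorial by Lemmas~\ref{toricA2} and~\ref{purity}. The coordinates
of $\varphi$ are nonzero $G$-eigensections, so they have no zeros on the
dense orbit, and after rescaling them $\varphi$ respects the base points.
Hence $\varphi$ is a toric closed embedding of $X$ into a smooth toric
variety, as in~\cite[Corollary~5.8]{Ha}.
\end{remark}

\end{document}
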